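\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[The three primes theorem for Beurling primes]{The three primes theorem for Beurling primes with Malliavin-type remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the integers of a Beurling generalized number system satisfy $N(x)=ax+O(R(x))$, where $R(x)=x\exp(-c\log^{\beta}x)$ and $0<\beta<1$. We prove that sums of three generalized primes obey the expected asymptotic law in every interval $(x,x+h]$ with $h/(R(x)\log x)\to\infty$, and that this range is best possible. If $N(x)=ax+O(x^{\theta})$, we obtain the law for $h\ge x^{\theta}\log^{C}x$, and its counterpart for two primes for $h\ge x^{(1+2\theta)/3+\eps}$. No additive structure is assumed, and the PNT itself can fail in much longer intervals.
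\end{abstract}

\maketitle

\section{Introduction}
A system of generalized primes in the sense of Beurling \cite{Beurling} is a sequence $\MP$ of reals $1<p_{1}\le p_{2}\le\dotso$ tending to infinity. Its formal products make up the semigroup $\MN$ of generalized integers. We write $\pi$ and $N$ for the counting functions of $\MP$ and $\MN$, $\Lambda$ for the von Mangoldt function on $\MN$, and $\psi(x)=\sum_{n\le x}\Lambda(n)$. The basic question of the subject is how much of prime number theory follows from an estimate for $N$ alone. Our hypothesis will be
\begin{equation}\label{N}\tag{N}
N(x)=ax+O(R(x)),\qquad R(x)\coloneqq x\exp(-c\log^{\beta}x),
\end{equation}
with $a,c>0$ and $0<\beta\le1$. When $\beta=1$ we take $c\le1$, so that $R(x)=x^{\theta}$ with $\theta=1-c\in[0,1)$.

Malliavin \cite{Malliavin} deduced from \eqref{N} a prime number theorem (PNT) with remainder $O(x\exp(-c'\log^{\alpha}x))$, where $\alpha=\beta/10$. Hall \cite{Hall} improved the exponent, and Bateman and Diamond \cite{BD} suggested that $\alpha=\beta/(\beta+1)$ might be admissible. For $\beta=1$ this is Landau's theorem \cite{Landau}. A large loss is unavoidable here: Diamond, Montgomery, and Vorhauer \cite{DMV} for $\beta=1$, and Broucke \cite{Broucke} for $\beta<1$, constructed systems in which no larger $\alpha$ is possible.

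In short intervals the loss is more serious. Broucke and Debruyne \cite{BrD} observed that the PNT in intervals of length $x^{1-\eps}$ does not follow from $N(x)=ax+O(x^{\theta})$. Similarly, when $\log x\asymp4^{j}$, the prime density in \cite{Broucke} contains a multiple of $\cos(\exp(4^{\beta j})\log x)$ whose relative size does not tend to zero. In that system the PNT therefore fails in intervals of length $x\exp(-\eps\log^{\beta}x)$, for every $\eps>0$.

We will show that for Vinogradov's three primes theorem \cite{Vinogradov}, the loss in the length of the interval is exactly one logarithm. Since $\MN$ need not be closed under addition, the natural quantity to study is
\[
G_{k}(x,h)\coloneqq\sum_{x<n_{1}+\dots+n_{k}\le x+h}\Lambda(n_{1})\dotsm\Lambda(n_{k}),\qquad 0<h\le x,
\]
and the expected law is
\begin{equation}\label{law}
G_{k}(x,h)\sim\frac{(x+h)^{k}-x^{k}}{k!}.
\end{equation}

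\begin{theorem}\label{th: three}
Assume \eqref{N} with $\beta<1$, and let $k\ge3$ and $A>0$. Uniformly for $0<h\le x$,
\[
G_{k}(x,h)=\frac{(x+h)^{k}-x^{k}}{k!}+O\biggl(\frac{hx^{k-1}}{\log^{A}x}+x^{k-1}R(x)\log x\biggr).
\]
For $\beta=1$ this holds with $x^{\theta}(\log x)^{8A+57}$ in place of $R(x)\log x$.
\end{theorem}

\begin{theorem}\label{th: example}
Let $k\ge2$ and let $\mathcal{X}\subseteq[2,\infty)$ be unbounded. Suppose either that $\beta<1$ and $h(x)=C_{0}R(x)\log x$ with $C_{0}>0$, or that $\beta=1$ and $h(x)=x^{\theta'}$ with $1/2<\theta'<\theta$. Then there is a system of generalized primes satisfying \eqref{N} for which
\[
\limsup_{x\to\infty,\ x\in\mathcal{X}}\frac{(k-1)!\,G_{k}(x,h(x))}{h(x)x^{k-1}}>1.
\]
\end{theorem}

Together these theorems determine the exact range of validity of \eqref{law}. \emph{Given $\beta<1$, $c>0$, and $k\ge3$, the law \eqref{law} holds uniformly for $H(x)\le h\le x$ in every system satisfying \eqref{N} if and only if}
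\[
\frac{H(x)}{R(x)\log x}\to\infty.
\]
For $\beta=1$ they show that the exponent $\theta$ is optimal when $\theta>1/2$. Higher prime powers contribute only $O(x^{k-3/2+\eps}(h+R(x)))$ to $G_{k}$. Thus, for instance, if $N(x)-ax$ is bounded by a power of $\log x$, then every large real $x$ lies within a power of $\log x$ of a sum of three generalized primes.

For $\beta=1$, two summands already suffice to save a power of $x$.

\begin{theorem}\label{th: two}
Suppose that $N(x)=ax+O(x^{\theta})$ with $a>0$ and $0\le\theta<1$, and let $\eps>0$. There is a $c'>0$ such that, uniformly for $x^{(1+2\theta)/3+\eps}\le h\le x$,
\[
G_{2}(x,h)=(xh+h^{2}/2)\bigl\{1+O\bigl(\exp(-c'\sqrt{\log x})\bigr)\bigr\}.
\]
\end{theorem}

The proof uses the zero-density estimate of \cite{BrouckeZD}. The usual passage from that estimate through primes in almost all short intervals reaches only the exponent $(1+\theta)/2$.

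We do not claim that the exponent in Theorem \ref{th: two}, or the power of the logarithm for $\beta=1$ in Theorem \ref{th: three}, is optimal. The conjecture of Bateman and Diamond is neither used nor proved here. We are not aware of earlier work on additive problems under \eqref{N} alone; the closest results appear to be those on short intervals in \cite{BrD}.

\section{Preliminaries}
Throughout, $x$ is large, $L=\log x$, $e(t)=\e^{2\pi\I t}$, and $r(y)=R(y)/y$. Sums over $d,m,n$ range over $\MN$ unless stated otherwise. We have $R(y)\ll R(y')$ for $1\le y\ll y'$. Concavity of $v^{\beta}$ gives $L^{\beta}-(L-u)^{\beta}\le uL^{\beta-1}$ for $0\le u\le L$, and $(u+v)^{\beta}\le v^{\beta}+\beta u^{\beta}$ for $0\le u\le v$. Hence
\begin{align}
r(x/y)&\le r(x)\,y^{cL^{\beta-1}}, && 1\le y\le x,\label{r1}\\
r(M)r(M')&\le r(MM')\,r(M)^{1-\beta}, && 1\le M\le M'.\label{r2}
\end{align}

Under \eqref{N}, an interval of length $h$ contained in $[0,4y]$, $y\ge1$, holds $O(h+R(y))$ integers. The divisor function $\tau$ of $\MN$ satisfies $\tau^{2}\le1\ast1\ast1\ast1$, so that $\sum_{n\le y}\tau(n)^{2}\ll y\log^{3}(2y)$. By Malliavin's theorem,
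\begin{equation}\label{PNT}
\psi(y)=y+O_{A}(y\log^{-A}y)\qquad\mbox{for every }A.
\end{equation}

For a finite complex measure $\nu$ on $\mathbb{R}$ and $\eta>0$, put
\[
\hat{\nu}(\xi)=\int e(\xi u)\dif\nu(u),\qquad V_{\eta}(\nu)=\iint_{|u-u'|\le1/\eta}\dif|\nu|(u)\dif|\nu|(u').
\]

\begin{lemma}\label{lem: sieve}
\textup{(a)} We have $\int_{-\eta}^{\eta}|\hat{\nu}(\xi)|^{2}\dif\xi\ll\eta V_{\eta}(\nu)$.

\textup{(b)} If $\nu_{1},\nu_{2}$ are supported on finite subsets of $[1,2]$ and $\eta\ge1$, then
\[
\biggl|\iint e(\eta uv)\dif\nu_{1}(u)\dif\nu_{2}(v)\biggr|^{2}\ll\eta V_{\eta}(\nu_{1})V_{\eta}(\nu_{2}).
\]
\end{lemma}
\noindent Part (a) follows on majorizing the indicator function of $[-\eta,\eta]$ by a multiple of a Fej\'er kernel. Part (b) is the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{BI}.

\section{The exponential sum}
In this section and the next we assume \eqref{N}. Fix a smooth function $w:[0,\infty)\to[0,1]$ which equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and set
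\[
S(\xi)\coloneqq\frac{1}{x}\sum_{n}\Lambda(n)w(n/x)e(\xi n/x).
\]
We follow Vinogradov's method in the form given by Vaughan \cite{Vaughan}. There are no geometric series to sum in $\MN$, and Lemma \ref{lem: sieve} takes their place. To avoid losing any logarithms, the linear sums are estimated in $L^{3}$.

Fix $B\ge2$, let $K=L^{4B+20}$, and define $U$ and $r_{0}$ by
\[
r(U)^{1-\beta}=1/K,\quad r_{0}=r(x)\quad\mbox{if }\beta<1;\qquad\quad r(U)=1/K,\quad r_{0}=K^{2}r(x)\quad\mbox{if }\beta=1.
\]
Put $\Delta=r_{0}L$. In both cases $\log U\ll(\log L)^{1/\beta}$, and in view of \eqref{r1},
\begin{equation}\label{U}
r(U)\le1/K,\qquad r(x)r(U)^{1-\beta}\le r_{0}/K,\qquad r(x/U^{2})\ll r_{0}.
\end{equation}

\begin{lemma}\label{lem: S}
There is a decomposition $S=S_{1}+S_{2}$ such that, for $K\le\Xi\le1/\Delta$,
\[
\|S_{1}\|_{3}\ll\Xi\Delta+L^{-B},\qquad\|S_{2}\|_{\infty}\ll L^{-B},
\]
the norms being taken over $[\Xi,2\Xi]$.
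\end{lemma}

\begin{proof}
With $\mu$ the M\"obius function of $\MN$, Vaughan's identity reads
\[
\Lambda=\bigl(\mu_{\le U}\ast\log-\mu_{\le U}\ast\Lambda_{\le U}\ast1\bigr)+\bigl(\Lambda_{\le U}+(\mu_{>U}\ast1)\ast\Lambda_{>U}\bigr).
\]
Let $S_{1}$ and $S_{2}$ be the contributions of the two brackets, and let $\Xi\le\xi\le2\Xi$.

We begin with $S_{2}$. The term $\Lambda_{\le U}$ gives $O(U/x)$. Split the other term into $O(L^{2})$ boxes $M<m\le2M$, $M'<n\le2M'$, with $M,M'\ge U$ and $P\coloneqq MM'/x\le3$. The coefficients of $m$ and $n$ are $O(\tau(m))$ and $O(L)$. If $\eta\coloneqq\xi P<1$, the box contributes $O(PL^{2})=O(L^{2}/K)$.

Suppose that $\eta\ge1$, and write $u=m/M$, $v=n/M'$. Mellin inversion, after multiplication by a fixed cutoff equal to $1$ on $[1,4]$, gives $w(Puv)=\int(uv)^{\I t}\omega(t)\dif t$ with $\|\omega\|_{1}\ll1$. For each $t$ we are left with $P$ times a form as in Lemma \ref{lem: sieve}(b), where
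\[
V_{\eta}(\nu_{1})\ll L^{3}\bigl(\eta^{-1}+r(M)\bigr),\qquad V_{\eta}(\nu_{2})\ll L^{2}\bigl(\eta^{-1}+r(M')\bigr).
\]
For the first bound we used $2\tau(m)\tau(m')\le\tau(m)^{2}+\tau(m')^{2}$. Now $Pr(MM')\ll r(x)$ and $\xi r_{0}\le1$. By \eqref{r2} and \eqref{U}, the square of the contribution of the box is therefore
\[
\ll L^{5}P^{2}\Bigl(\frac{1}{\xi P}+r(U)+\xi Pr(M)r(M')\Bigr)\ll L^{5}\Bigl(\frac{1}{K}+\xi r(x)r(U)^{1-\beta}\Bigr)\ll\frac{L^{5}}{K}.
\]
Thus $S_{2}\ll L^{9/2}K^{-1/2}\ll L^{-B}$.

We turn to $S_{1}$. For real $1\le d\le U^{2}$ put $E_{d}(v)=(d/x)N(xv/d)-av$. By \eqref{N} and \eqref{U}, $E_{d}(v)\ll\min(v,r_{0})$ on $[0,3]$. Let $W_{d}(v)=w(v)\log^{j}(xv/d)$, where $j=1$ for the first term of $S_{1}$ and $j=0$ for the second. Integration by parts gives
\begin{multline}\label{linear}
\frac{d}{x}\sum_{n}W_{d}(dn/x)e(\xi dn/x)\\
=\int_{0}^{3}(aW_{d}-E_{d}W_{d}')(v)e(\xi v)\dif v-2\pi\I\xi\int_{0}^{3}(E_{d}W_{d})(v)e(\xi v)\dif v.
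\end{multline}
This has to be summed over $d$ with weights $b_{d}/d$. Here $b=\mu_{\le U}$ if $j=1$, and $|b_{d}|\le\log d$ if $j=0$. In either case $\sum|b_{d}|/d\ll\log^{2}U\ll L$.

The first integral in \eqref{linear} is $O(L/\xi+\Delta)$. Indeed, $W_{d}'(v)\ll L+1/v$, and for the term $aW_{d}$ one integrates by parts on $[1/\xi,3]$. Its total contribution to $\|S_{1}\|_{3}$ is
\[
\ll L\,\Xi^{1/3}(L/\Xi+\Delta)\ll L^{-B}+\Xi\Delta.
\]
In the second integral we have $E_{d}W_{d}\ll r_{0}L^{j}$. As a function of $\xi$, that integral is therefore $O(r_{0}L^{j})$ in $L^{\infty}$, in $L^{2}$ by Plancherel's theorem, and hence in $L^{3}$. For $j=0$ the total contribution is $O(\Xi r_{0}L)=O(\Xi\Delta)$.

For $j=1$ we need cancellation in the sum over $d$. For $D=1,2,4,\dotso$, $D\le U$, let
\[
J_{D}(\xi)=\sum_{D\le d<2D}\frac{b_{d}}{d}\int_{0}^{3}(E_{d}W_{d})(v)e(\xi v)\dif v.
\]
By the above, $\|J_{D}\|_{2}\ll\Delta$. The substitution $v=zd/D$ yields
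\[
J_{D}(\xi)=\int_{0}^{3}E_{D}(z)\log(xz/D)\sum_{D\le d<2D}\frac{b_{d}\,d}{D^{2}}\,w(zd/D)\,e(\xi zd/D)\dif z.
\]
The factor in front of the sum is $O(\Delta)$. We remove $w(zd/D)$ by partial summation, and apply the Cauchy--Schwarz inequality and Lemma \ref{lem: sieve}(a) to each partial sum. This gives $J_{D}(\xi)\ll\Delta(\xi^{-1}+r(D))^{1/2}$. Consequently,
\[
\sum_{D}\|J_{D}\|_{3}\le\sum_{D}\|J_{D}\|_{2}^{2/3}\|J_{D}\|_{\infty}^{1/3}\ll\Delta\sum_{D}\bigl(K^{-1/6}+r(D)^{1/6}\bigr)\ll\Delta,
\]
because $\sum_{i\ge0}r(2^{i})^{1/6}$ converges. The contribution to $\|S_{1}\|_{3}$ is again $O(\Xi\Delta)$.
\end{proof}

\section{Asymptotics of $G_{k}$ for $k\ge3$}
We now prove Theorem \ref{th: three}. Take $B=A+2$, and consider the positive measures
\[
\lambda=\frac{1}{x}\sum_{n}\Lambda(n)w(n/x)\delta_{n/x},\qquad\dif\lambda_{0}=w(v)\dif v
\]
on $[0,3]$. Their transforms are $S\ll1$ and $S_{0}\ll1/(1+|\xi|)$. With $I=(1,1+h/x]$ and additive convolution,
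\[
G_{k}(x,h)=x^{k}\lambda^{\ast k}(I),\qquad\frac{(x+h)^{k}-x^{k}}{k!}=x^{k}\lambda_{0}^{\ast k}(I).
\]
Selberg's majorant and minorant $F_{\pm}$ of $1_{I}$ (see \cite{Vaaler}) have Fourier transforms supported in $[-1/\Delta,1/\Delta]$ and satisfy $\|F_{\pm}-1_{I}\|_{1}=\Delta$. In particular $\hat{F}_{\pm}(\xi)\ll\min(\Delta+|I|,1/|\xi|)$. Since $\lambda_{0}^{\ast k}$ has bounded density,
\[
\lambda^{\ast k}(I)-\lambda_{0}^{\ast k}(I)\ll\Delta+\int_{0}^{1/\Delta}\min\bigl(\Delta+|I|,1/\xi\bigr)\,|S(\xi)^{k}-S_{0}(\xi)^{k}|\dif\xi.
\]
By \eqref{PNT}, $S-S_{0}\ll K^{-2}$ on $[0,K]$. This range contributes $O((\Delta+|I|)/K)$, and so does $S_{0}^{k}$ on $[K,\infty)$.

It remains to treat $|S|^{k}\ll|S|^{3}$ on $[K,1/\Delta]$. An interval of length $\Delta$ has $\lambda$-measure $O(\Delta L)$, so Lemma \ref{lem: sieve}(a) gives $\int_{0}^{2/\Delta}|S|^{2}\ll L$. On $[\Xi,2\Xi]$, H\"older's inequality shows that
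\[
\|S\|_{3}^{3}\le\|S\|_{3}^{2}\|S_{1}\|_{3}+\|S\|_{2}^{2}\|S_{2}\|_{\infty}.
\]
Hence $\|S\|_{3}^{3}\ll(\Xi\Delta)^{3}+L^{1-B}$ by Lemma \ref{lem: S}. Summing over the $O(L)$ values $\Xi=2^{i}K\le1/\Delta$, we obtain
\[
\lambda^{\ast k}(I)-\lambda_{0}^{\ast k}(I)\ll\Delta+\sum_{\Xi}\Xi^{2}\Delta^{3}+(\Delta+|I|)L^{2-B}\ll\Delta+|I|L^{-A}.
\]
Finally, $x\Delta$ equals $R(x)L$ if $\beta<1$ and $x^{\theta}L^{8A+57}$ if $\beta=1$. This proves Theorem \ref{th: three}.

\section{The example}\label{sec: example}
For Theorem \ref{th: example} we follow the plan of \cite{DMV} and \cite{Broucke}: the zeta function $s/(s-1)$ is multiplied by a lacunary product, and the resulting continuous system is discretized at random. Our factors make the primes oscillate additively, with a wavelength comparable to $h(x)$.

Fix $\chi\in C_{c}^{\infty}(0,1)$ with $0\le\chi\le1$ and $\chi(1/k)>0$. Choose a rapidly increasing sequence $x_{j}\in\mathcal{X}$ with $x_{1}$ large, and write $L_{j}=\log x_{j}$ and $h_{j}=h(x_{j})$. We require that $\sum_{i<j}L_{i}\le\log L_{j}$. With $u=\e^{v}$, set
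\[
\alpha_{j}=\frac{2\pi}{x_{j}}\Bigl\lfloor\frac{x_{j}}{10h_{j}}\Bigr\rfloor,\qquad
\Gamma_{j}(v)=\frac{\chi(u/x_{j})\sin(\alpha_{j}u)}{4\alpha_{j}uv},\qquad g_{j}=\Gamma_{j}'.
\]
These functions are supported in $[L_{j}-O(1),L_{j}]$, where they satisfy
\begin{equation}\label{gj}
\Gamma_{j}(v)\ll\frac{h_{j}}{x_{j}L_{j}},\qquad vg_{j}(v)=\frac{1}{4}\chi(u/x_{j})\cos(\alpha_{j}u)+O(h_{j}/x_{j}).
\end{equation}
Using additive convolution in $v$, define
\[
\ell=\sum_{j\ge1}\sum_{i\ge1}\frac{(-1)^{i-1}}{i}g_{j}^{\ast i},\qquad f_{C}(u)=\frac{1-u^{-1}}{\log u}+\ell(\log u),\quad u>1.
\]
Let $N_{C}$ be determined by $\zeta_{C}(s)=\int_{1^{-}}^{\infty}u^{-s}\dif N_{C}(u)=\exp\int_{1}^{\infty}u^{-s}f_{C}(u)\dif u$. We also put $\kappa_{0}=\delta_{0}$ and $\kappa_{j}=\kappa_{j-1}\ast(\delta_{0}+g_{j})$.

\begin{lemma}\label{lem: continuous}
We have $\ell\in L^{1}$, $\|\kappa_{j}\|\ll1$ in total variation, and $0\le f_{C}(u)\ll1/\log(2u)$. As $j\to\infty$,
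\begin{equation}\label{fC}
f_{C}(u)\log u=1+\tfrac{1}{4}\chi(u/x_{j})\cos(\alpha_{j}u)+o(1),\qquad\sqrt{x_{j}}\le u\le2x_{j}.
\end{equation}
Moreover, for $y\ge1$,
\begin{equation}\label{EC}
E_{C}(y)\coloneqq N_{C}(y)-y=y\sum_{j\ge1}(\Gamma_{j}\ast\kappa_{j-1})(\log y),
\end{equation}
and this is $O(R(y))$ if $\beta<1$ and $O(y^{\theta'}\log(2y))$ if $\beta=1$.
\end{lemma}

\begin{proof}
Both $\|g_{j}\|_{1}$ and $\|g_{j}\|_{\infty}$ are at most $C/L_{j}$, which gives the first two claims. As $g_{j}^{\ast i}$ vanishes beyond $iL_{j}$, we have $v|g_{j}^{\ast i}(v)|/i\le L_{j}(C/L_{j})^{i}$. The terms with $i\ge2$ therefore contribute at most $1/6$ to $v|\ell(v)|$ if $x_{1}$ is large. By dominated convergence, their contribution tends to $0$ as $v\to\infty$. Together with \eqref{gj} this yields \eqref{fC} and $|\ell(v)|\le1/(2v)$. Since $\ell$ vanishes on $[0,1]$, the bounds for $f_{C}$ follow.

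By the definition of $\ell$,
\[
\zeta_{C}(s)=\frac{s}{s-1}\prod_{j\ge1}\Bigl(1+\int\e^{-(s-1)v}g_{j}(v)\dif v\Bigr).
\]
Hence $\e^{-v}N_{C}(\e^{v})=\lim_{j}\kappa_{j}([0,v])$, which is \eqref{EC}. The functions $\Gamma_{j}\ast\kappa_{j-1}$ are $O(h_{j}/(x_{j}L_{j}))$, and they are supported in the disjoint intervals $[L_{j}-O(1),L_{j}+\log L_{j}]$. The last claim now follows from \eqref{r1}.
\end{proof}

Let $\MP$ be a Poisson process on $(1,\infty)$ with intensity $f_{C}(u)\dif u$. By Chernoff's bound, almost surely
\begin{equation}\label{pi}
\pi(y)=\int_{1}^{y}f_{C}(u)\dif u+O(y^{1/2+\eps})\qquad\mbox{for every }\eps>0.
\end{equation}
Replacing $\dif\psi(u)$ by $f_{C}(u)\log u\dif u$ in each variable then changes $G_{k}(x_{j},h_{j})$ by $O(x_{j}^{k-1/2+\eps})=o(h_{j}x_{j}^{k-1})$.

We evaluate the $k$-fold additive convolution of the bounded function $f_{C}(u)\log u$ at a point $y\in[x_{j},x_{j}+h_{j}]$. Insert \eqref{fC} and expand the cosines into exponentials. By the Riemann--Lebesgue lemma, only the terms in which all $k$ factors have the same frequency survive. The result is
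\[
x_{j}^{k-1}\Bigl\{\frac{1}{(k-1)!}+2\cdot8^{-k}\chi^{\ast k}(1)\cos(\alpha_{j}y)+o(1)\Bigr\}.
\]
Here $\chi^{\ast k}(1)>0$. Also $\cos(\alpha_{j}y)>1/2$, since $\alpha_{j}x_{j}\in2\pi\mathbb{Z}$ and $\alpha_{j}h_{j}<1$. Integrating over $y$ gives the inequality in Theorem \ref{th: example}. We still have to verify \eqref{N}.

\section{Asymptotics of $N$}
For the sharp threshold, the discretization must preserve the remainder up to a constant factor. The procedures of \cite{DMV}, \cite{Zhang}, \cite{BV} are designed to control the zeta function. We estimate moments of the counting function instead.

In this section, convolution of measures on $[1,\infty)$ is multiplicative. Let $N^{\flat}$ count the squarefree integers of $\MP$, and define a signed measure $Q$ by $\dif N^{\flat}=\dif N_{C}\ast\dif Q$. Its Mellin transform is
\[
\prod_{p}(1+p^{-s})\exp\Bigl(-\int_{1}^{\infty}u^{-s}f_{C}(u)\dif u\Bigr).
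\]
Splitting the product and the integral at $z\ge1$ gives $Q=Q_{\le z}\ast Q_{>z}$, with independent factors.

\begin{lemma}\label{lem: moments}
Let $\sigma>1/2$, let $q\ge2$ be even, and let $\Phi$ be a real Borel function on $[1,\infty)$ of bounded support with $|\Phi(u)|\le u^{-\sigma}$. Then
\[
\mathbb{E}\Bigl(\int\Phi\dif Q_{>z}\Bigr)^{q}\le\exp\int_{z}^{\infty}\bigl\{(1+u^{-\sigma})^{q}-1-qu^{-\sigma}\bigr\}f_{C}(u)\dif u<\infty.
\]
If $\sigma=3/4$ and $z=q^{2}$, the right-hand side is $\e^{O(q)}$.
\end{lemma}

\begin{proof}
If $\Phi$ vanishes beyond $Y>z$, we may restrict the primes and $f_{C}$ to $(z,Y]$. For the Poisson process on this interval, $\mathbb{E}\prod_{p}\phi(p)=\exp\int(\phi-1)f_{C}$. The finite measure $\mathbb{E}\,Q_{>z}^{\otimes q}$ therefore has Mellin transform
\[
\exp\int_{z}^{Y}\Bigl\{\prod_{i=1}^{q}(1+u^{-s_{i}})-1-\sum_{i=1}^{q}u^{-s_{i}}\Bigr\}f_{C}(u)\dif u.
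\]
The expression in braces is a sum of monomials with positive coefficients. So this measure is the convolution exponential of a positive measure, and is itself positive. We may thus replace $\Phi(u)$ by $u^{-\sigma}$, which gives the inequality. In the special case, the expression in braces is at most $q^{2}u^{-3/2}$, and the integral is $O(q)$.
\end{proof}

By monotonicity it suffices to estimate $N^{\flat}(x)$ for $x\in\mathbb{N}$. We have
\[
N^{\flat}(x)=x\,a(x)+\mathcal{R}(x),\qquad a(x)=\int_{[1,x]}\frac{\dif Q(u)}{u},\qquad\mathcal{R}(x)=\int_{[1,x]}E_{C}(x/u)\dif Q(u).
\]
Apply Lemma \ref{lem: moments} with $z=1$, $\sigma$ close to $1/2$, and a large fixed $q$ to $a(x')-a(x)$, for natural numbers $x\le x'\le2x$. By Markov's inequality and the Borel--Cantelli lemma, these differences are almost surely $O(x^{-1/2+\eps})$. Hence $a(x)=a^{\flat}+O(x^{-1/2+\eps})$ for some $a^{\flat}$.

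We claim that almost surely $\mathcal{R}(x)\ll R(x)$. If $\beta=1$, this follows by the same argument with $\theta'<\sigma<\theta$, because $E_{C}(x/u)\ll x^{\sigma}u^{-\sigma}$.

Let $\beta<1$. Put $Y=\exp(L^{1-\beta})$ and $\eta=1/\log L$, and split $\mathcal{R}(x)$ at $u=Y$. For $Y<u\le x$, \eqref{r1} gives
\[
E_{C}(x/u)\ll R(x)u^{-1+\eta}\le R(x)Y^{-\eta}u^{-1+2\eta}.
\]
Take $q=2\lceil L\rceil$ and $z=q^{2}$. Condition on the primes up to $z$, integrate against $Q_{\le z}$, and apply Lemma \ref{lem: moments} with $\sigma=3/4$ to the resulting function. Outside an event of probability $\e^{-q}\le x^{-2}$, the range $u>Y$ then contributes
\[
\ll R(x)Y^{-\eta}\int u^{-1+2\eta}\dif|Q_{\le z}|(u)\le R(x)Y^{-\eta}\exp\Bigl\{z^{2\eta}\Bigl(\sum_{p\le z}\frac{1}{p}+\int_{1}^{z}\frac{f_{C}(u)}{u}\dif u\Bigr)\Bigr\}.
\]
As $z^{2\eta}\ll1$, the last factor is $(\log L)^{O(1)}$ by \eqref{pi}. So almost surely this range contributes $o(R(x))$.

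In the range $u\le Y$, at most one index $j$ in \eqref{EC} is relevant, and it satisfies $L_{j}=L+O(L^{1-\beta})$. Then $\Gamma_{j}\ll r(x_{j})\ll r(x)$. Since $\Gamma_{j}$ is supported in an interval of bounded length and $\|\kappa_{j-1}\|\ll1$, this range contributes
\begin{equation}\label{local}
\ll R(x)\sup_{1\le y\le Y}\int_{[y,2y]}\frac{\dif|Q|(u)}{u}.
\end{equation}
Estimating the total variation as before shows that the supremum is $L^{O(1)}$. This already gives $N^{\flat}(x)\ll x$. Now
\[
\frac{1}{\zeta_{C}(s)}=\Bigl(1-\frac{1}{s}\Bigr)\int u^{-s}\dif\nu(u),\qquad\mbox{where}\quad\int\frac{\dif|\nu|(u)}{u}\le\exp\|\ell\|_{1}.
\]
Thus $\dif|Q|\le(\dif N^{\flat}+N^{\flat}(u)u^{-1}\dif u)\ast\dif|\nu|$, and the supremum in \eqref{local} is in fact bounded. This proves the claim.

We have shown that $N^{\flat}(x)=a^{\flat}x+O(R(x))$ almost surely. By \eqref{pi}, the logarithm of the Mellin transform of $Q$ stays bounded as $s\to1^{+}$, so $a^{\flat}>0$. Finally, $N(x)=\sum_{m}N^{\flat}(x/m^{2})$. By \eqref{r1} there is a $\sigma>1/2$ with $R(x/m^{2})\ll R(x)m^{-2\sigma}$ for $m\le\sqrt{x}$. Also $x\sum_{m>\sqrt{x}}m^{-2}\ll x^{1/2+\eps}$. So \eqref{N} holds with $a=a^{\flat}\sum_{m}m^{-2}$, and Theorem \ref{th: example} is proved.

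\section{Asymptotics of $G_{2}$}
Let $N(x)=ax+O(x^{\theta})$ and $c=1-\theta$. The function $\zeta_{\MP}(s)=\sum_{n}n^{-s}$ continues meromorphically to $\Re s>\theta$. Fix $b\in(\theta,1)$, and let $\rho$ run over its zeros with $\Re\rho\ge b$, with ordinates $\gamma$. We use the following known facts.
\begin{enumerate}
\item There are $O(\log(|t|+2))$ zeros with $|\gamma-t|\le1$, by Jensen's formula. All zeros satisfy $1-\Re\rho\gg1/\log(|\gamma|+2)$ (Landau; see \cite{DMV}).
\item For $0\le\delta\le1/2$ and $V\ge2$, the number of zeros with $\Re\rho\ge1-c\delta$ and $|\gamma|\le V$ is $O(V^{4\delta/(1+2\delta)}\log^{9}V)$ (Broucke \cite[Theorem 1.2]{BrouckeZD}).
\item For $5\le T\le y^{1-b}$ we have $\psi(y)=y-\sum_{|\gamma|\le T}y^{\rho}/\rho+O(yT^{-1}\log^{3}y)$ (R\'ev\'esz \cite{Revesz}; see \cite[Section 3]{BrouckeZF} for the corrected statement).
\end{enumerate}
The zeros far from $\Re s=1$ will be treated in mean square. For the others we gain from the decay of the beta function, which also appears in the explicit formula of Languasco and Zaccagnini \cite{LZ} for averages of Goldbach numbers.

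We may assume that $\eps$ is small. Set
\[
H=x^{1-2c/3+\eps/2},\qquad T=x^{2c/3-\eps/4},\qquad y_{0}=x^{2/3},
\]
and take $b<1-c/2$ so close to $\theta$ that $T\le y_{0}^{1-b}$. For a function $F$ on $(0,\infty)$, extended by zero, write $F^{H}(y)=H^{-1}\int_{y-H}^{y}F$. Let $P(y)=(\psi(y)-\psi(y-H))/H$, which is $O(L)$ on $[0,3x]$. With additive convolution,
\[
\int_{x+2H}^{x+h}(P\ast P)(y)\dif y\le G_{2}(x,h)\le\int_{x}^{x+h+2H}(P\ast P)(y)\dif y.
\]
Since $H\le hx^{-\eps/2}$, it suffices to prove that
\begin{equation}\label{PP}
(P\ast P)(y)=y\bigl\{1+O\bigl(\e^{-c'\sqrt{L}}\bigr)\bigr\},\qquad x\le y\le3x.
\end{equation}

Among the zeros with $|\gamma|\le T$, let $Z_{1}$ consist of those with $\Re\rho>1-c/6$, and $Z_{2}$ of the others. Put
\[
F_{1}(y)=1-\sum_{\rho\in Z_{1}}y^{\rho-1},\qquad F_{2}(y)=\sum_{\rho\in Z_{2}}y^{\rho-1},\qquad D=P-F_{1}^{H}.
\]
We first show that
\begin{equation}\label{D}
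\int_{0}^{3x}|D(y)|^{2}\dif y\ll x^{1-\eps/9}.
\end{equation}
By (2), $|Z_{1}|\ll T^{1/2}L^{9}$. Expanding the square and using (1), we find
\[
\int_{0}^{y_{0}+H}|F_{1}|^{2}\ll(y_{0}+H)T^{1/2}L^{12}\ll x^{1-\eps/9}.
\]
Together with $P\ll L$, this disposes of $y\le y_{0}+H$. For larger $y$, (3) gives $D=-F_{2}^{H}+O(x^{-\eps/4}L^{3})$, and in the same way
\[
\int_{y_{0}}^{3x}|F_{2}|^{2}\ll L^{3}\sum_{\rho\in Z_{2}}\bigl(1+x^{2\Re\rho-1}\bigr)\ll TL^{4}+xL^{13}\max_{1/6\le\delta\le1/2}T^{4\delta/(1+2\delta)}x^{-2c\delta}.
\]
Here the value $\delta=1/2$ also covers the $O(TL)$ zeros with $\Re\rho<1-c/2$. As $4\delta/(1+2\delta)\le3\delta$ for $\delta\ge1/6$, the maximum is at most $x^{-\eps/8}$. This proves \eqref{D}.

We have $P\ast P=F_{1}^{H}\ast F_{1}^{H}+2P\ast D-D\ast D$. By \eqref{D}, the last two terms are $O(x^{1-\eps/20})$. The first term at $y$ is an average of $F_{1}\ast F_{1}$ over $[y-2H,y]$, and
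\[
(F_{1}\ast F_{1})(y)=y-2\sum_{\rho\in Z_{1}}\frac{y^{\rho}}{\rho}+\sum_{\rho,\rho'\in Z_{1}}\frac{\Gamma(\rho)\Gamma(\rho')}{\Gamma(\rho+\rho')}y^{\rho+\rho'-1}.
\]
Both real parts lie in $[1/2,1]$. For $|\gamma'|\le|\gamma|$, Stirling's formula therefore bounds the quotient of gamma functions by $O((1+|\gamma|)^{-1/2})$. (For ordinates of opposite sign there is an additional factor $\e^{-\pi|\gamma'|}$, which compensates for the smaller size of $|\gamma+\gamma'|$.) For $y\asymp x$ it follows that
\[
(F_{1}\ast F_{1})(y)=y\bigl\{1+O(\Sigma+\Sigma^{2})\bigr\},\qquad\Sigma\coloneqq\sum_{\rho\in Z_{1}}\frac{x^{\Re\rho-1}}{(1+|\gamma|)^{1/4}}.
\]

Let $V_{0}=\exp(c_{1}\sqrt{L})$ with $c_{1}>0$ small. By (1), the zeros with $|\gamma|\le V_{0}$ contribute $O(1/V_{0})$ to $\Sigma$. For the others we use (2) and the tangent line bound $4\delta/(1+2\delta)\le1/8+9\delta/4$. If $V_{0}\le V\le T$, the zeros with $V<|\gamma|\le2V$ contribute
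\[
\ll L^{10}\max_{0\le\delta\le1/6}V^{-1/8}\bigl(V^{9/4}x^{-c}\bigr)^{\delta}\le L^{10}\bigl(V_{0}^{-1/8}+T^{1/4}x^{-c/6}\bigr)=L^{10}\bigl(V_{0}^{-1/8}+x^{-\eps/16}\bigr).
\]
Hence $\Sigma\ll\exp(-c'\sqrt{L})$ for some $c'>0$. This gives \eqref{PP} and completes the proof of Theorem \ref{th: two}.

\begin{thebibliography}{99}
\bibitem{BD} P.~T. Bateman, H.~G. Diamond, \emph{Asymptotic distribution of Beurling's generalized prime numbers}, in: Studies in Number Theory, Math. Assoc. Amer., 1969, 152--210.
\bibitem{Beurling} A. Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es}, Acta Math. \textbf{68} (1937), 255--291.
\bibitem{BI} E. Bombieri, H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.
\bibitem{Broucke} F. Broucke, \emph{Note on a conjecture of Bateman and Diamond concerning the abstract PNT with Malliavin-type remainder}, arXiv:2012.06220.
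\bibitem{BrouckeZD} F. Broucke, \emph{On zero-density estimates for Beurling zeta functions}, arXiv:2409.10051.
\bibitem{BrouckeZF} F. Broucke, \emph{On the connection between zero-free regions and the error term in the Prime Number Theorem}, arXiv:2507.13780.
\bibitem{BrD} F. Broucke, G. Debruyne, \emph{On zero-density estimates and the PNT in short intervals for Beurling generalized numbers}, Acta Arith. \textbf{207} (2023), 365--391.
\bibitem{BV} F. Broucke, J. Vindas, \emph{A new generalized prime random approximation procedure and some of its applications}, arXiv:2102.08478.
\bibitem{DMV} H.~G. Diamond, H.~L. Montgomery, U.~M.~A. Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. \textbf{334} (2006), 1--36.
\bibitem{Hall} R.~S. Hall, \emph{The prime number theorem for generalized primes}, J. Number Theory \textbf{4} (1972), 313--320.
\bibitem{Landau} E. Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.
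\bibitem{LZ} A. Languasco, A. Zaccagnini, \emph{A Ces\`aro average of Goldbach numbers}, Forum Math. \textbf{27} (2015), 1945--1960.
\bibitem{Malliavin} P. Malliavin, \emph{Sur le reste de la loi asymptotique de r\'epartition des nombres premiers g\'en\'eralis\'es de Beurling}, Acta Math. \textbf{106} (1961), 281--298.
\bibitem{Revesz} Sz.~Gy. R\'ev\'esz, \emph{A Riemann--von Mangoldt-type formula for the distribution of Beurling primes}, arXiv:2110.11463.
\bibitem{Vaaler} J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.
\bibitem{Vaughan} R.~C. Vaughan, \emph{Sommes trigonom\'etriques sur les nombres premiers}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 981--983.
\bibitem{Vinogradov} I.~M. Vinogradov, \emph{Representation of an odd number as a sum of three primes}, Dokl. Akad. Nauk SSSR \textbf{15} (1937), 291--294.
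\bibitem{Zhang} W.-B. Zhang, \emph{Beurling primes with RH and Beurling primes with large oscillation}, Math. Ann. \textbf{337} (2007), 671--704.
\end{thebibliography}

\end{document}
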